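\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb}
\usepackage{hyperref}

\let\epsilon\varepsilon
\let\phi\varphi

\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\F{{\mathbb F}}
\def\m{\mathfrak m}
\def\p{\mathfrak p}
\def\Lt{\mathfrak t}
\def\Lk{\mathfrak k}
\def\Ll{\mathfrak l}
\def\Lh{\mathfrak h}
\def\DD{\mathcal D}
\def\LL{\mathcal L}
\def\PP{\mathcal P}
\def\HB{\mathit{HB}}
\def\rHB{\widetilde{\mathit{HB}}}

\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\cone}{cone}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

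\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\renewcommand{\theenumi}{\roman{enumi}}
\numberwithin{equation}{section}

\title{Realising modules as equivariant cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We determine which finitely generated $H^*(BT)$-modules are,
  up to a degree shift, direct summands of the equivariant cohomology
  of a closed manifold with an action of the torus~$T$.
  Over~$\Q$ the Localisation Theorem is the only obstruction,
  and the same is true for Hirsch--Brown models.
  Over~$\F_p$, and for $2$-tori, the only obstruction is the Cartan formula.
  Over~$\Q$ we also describe the modules that finite complexes realise
  without a complementary summand. Up to sums of line bundles,
  they include all vector bundles on projective space.
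\end{abstract}

\maketitle

\section{Introduction}

Let the torus~$T=(S^1)^r$ act smoothly on a closed manifold~$X$, or
let $X$ be a finite $T$-CW~complex.
Then $H_T^*(X;\Q)$ is a finitely generated graded module
over $R=H^*(BT;\Q)=\Q[t_1,\dots,t_r]$,
and much of the cohomological theory of torus actions
translates properties of this module into geometry.
For instance, the module is reflexive if and only if
the Chang--Skjelbred sequence is exact~\cite{AFP}.
One would therefore like to know which modules can occur.

Allday asked whether, for a closed manifold,
the module can be torsion-free without being free.
Franz and Puppe~\cite{FP} showed that it can:
the equivariant cohomology of their ``mutants'' is the sum of a free module
and a shifted copy of the maximal homogeneous ideal~$\m$.
Later Franz~\cite{Franz} obtained higher syzygies of~$R/\m$
from big polygon spaces.
Franz and Puppe also observed that \emph{every} finitely generated module
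is a direct summand of the cohomology of a complex
having the formal properties of the Hirsch--Brown model
of a closed $T$-manifold~\cite[Ex.~3.2]{FP}.
They left open when such complexes come from actions.

\begin{question}\label{question}
  Which finitely generated graded $R$-modules, and which complexes of free $R$-modules,
  occur in the equivariant cohomology and in the Hirsch--Brown models
  of closed $T$-manifolds?
\end{question}

We answer this question for direct summands and up to a shift of degrees.
(Without a shift there are obstructions in low degrees,
see the discussion following~\cite[Ex.~3.3]{FP}.)
To state the answer we need some terminology.
A \emph{multiplicity} is a finitely supported function~$m$
from the non-zero linear forms in~$R$, taken up to scalars, to~$\N$.
Its module of logarithmic derivations~\cite{Ziegler} is
\begin{equation}
  D(m)=\bigl\{\,\theta\in\Der R\bigm|
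  \theta(\alpha)\in\alpha^{m(\alpha)}R
  \text{ for all linear forms~$\alpha\ne0$}\,\bigr\}.
\end{equation}
A derivation~$\theta$ \emph{lifts} to a module~$M$ if there is
a $\Q$-linear map~$\nabla\colon M\to M$ such that
$\nabla(fx)=\theta(f)x+f\nabla(x)$ for all $f\in R$ and~$x\in M$.

\begin{theorem}\label{main-summand}
  The following are equivalent for a finitely generated graded $R$-module~$M$.
  \begin{enumerate}
  \item\label{s-manifold}
    A shift of~$M$ is a direct summand of~$H_T^*(X;\Q)$
    for a closed orientable $T$-manifold~$X$.
  \item\label{s-complex}
    The same holds for a finite $T$-CW~complex~$X$.
  \item\label{s-local}
    For each homogeneous prime~$\p\subset R$, the localisation~$M_\p$
    is a direct summand of a module of the form~$R_\p\otimes_{R'}N$,
    where $R'$ is the subalgebra generated by the linear forms in~$\p$.
  \item\label{s-lift}
    For some multiplicity~$m$, all derivations in~$D(m)$ lift to~$M$.
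  \end{enumerate}
\end{theorem}

Condition~\eqref{s-local} is what the Localisation Theorem says
about~$M$, one prime at a time.
No compatibility between different primes is required.
Theorem~\ref{main-dg} below is the corresponding result for Hirsch--Brown models.

For finite complexes we can dispense with the complementary summand.
If $V$ is a finite-dimensional graded vector space, then derivations
act on~$R\otimes V$ through the first factor.
We call a graded submodule of~$R\otimes V$ \emph{logarithmic}
if it is stable under~$D(m)$ for some~$m$.
A \emph{logarithmic subquotient} is a module isomorphic to~$E'/E''$
for logarithmic submodules~$E''\subset E'\subset R\otimes V$.

\begin{theorem}\label{main-exact}
  A graded $R$-module is a shift of~$\tilde H_T^*(X;\Q)$
  for a finite pointed $T$-CW~complex~$X$ if and only if
  it is a logarithmic subquotient.
\end{theorem}

\begin{theorem}\label{main-bundle}
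  Let $M$ be a finitely generated graded $R$-module which is
  locally free away from~$\m$. Then there is a finite $T$-CW~complex~$X$
  such that $H_T^*(X;\Q)$ is the direct sum of a shift of~$M$ and a free module.
\end{theorem}

Thus every vector bundle on~$\mathbb P^{r-1}_\Q$ becomes
the sheaf associated with an equivariant cohomology module
after twisting it and adding line bundles.
For the same modules~$M$ we realise the complexes of~\cite[Ex.~3.2]{FP},
up to shifts and free summands,
by closed simply connected manifolds (Theorem~\ref{manifold-model}).

In positive characteristic the answer is of a different kind.
Let $G$ be a torus and $p$ any prime, or let $G=(\Z_2)^r$ and~$p=2$.
Then $H^*(BG;\F_p)$ is a polynomial ring on generators of degree $d=2$ or~$d=1$,
respectively. We write $\PP^i$ for the reduced powers,
with $\PP^i=\mathrm{Sq}^{di}$ if~$p=2$.

\begin{theorem}\label{main-p}
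  Let $M$ be a finitely generated graded $H^*(BG;\F_p)$-module.
  A shift of~$M$ is a direct summand of~$H_G^*(X;\F_p)$
  for a closed $G$-manifold~$X$ (equivalently, for a finite $G$-CW~complex)
  if and only if there are additive maps $\PP^i\colon M\to M$ of degree~$di(p-1)$
  such that $\PP^0$ is the identity and
  \begin{equation}\label{cartan}
    \PP^n(fx)=\sum_{i+j=n}\PP^i(f)\,\PP^j(x)
    \qquad\text{for all $f\in H^*(BG;\F_p)$ and $x\in M$.}
  \end{equation}
\end{theorem}

Neither the Adem relations nor instability are assumed here.

Theorems \ref{main-summand}~and~\ref{main-p} rest on the same construction.
We pull $M$ back along the ``generic logarithmic translation''
$t\mapsto t+\sum_j w_j\theta_j(t)$,
where the~$\theta_j$ form a basis of a suitable~$D(m)$
and the~$w_j$ are new variables.
Whatever $M$ is, the pull-back maps to a filtered colimit of
equivariant cohomology modules, compatibly with setting~$w=0$.
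The hypotheses on~$M$ provide a section of the latter map.

Section~\ref{known} recalls earlier work.
Section~\ref{algebra} contains the algebra and Section~\ref{construction}
the topology needed over~$\Q$; they are combined in Section~\ref{proofs}.
Section~\ref{mod-p} treats positive characteristic,
and Section~\ref{manifolds} gives examples of closed manifolds.

\section{Known restrictions and realisation results}\label{known}

Except in Section~\ref{mod-p}, coefficients are rational.
Modules are $\Z$-graded, $M[n]$ is $M$ with degrees raised by~$n$,
and $M^\vee=\Hom_R(M,R)$. Unadorned tensor products are over the ground field.

By a \emph{finite model} we mean a finitely generated free graded module
with a linear differential~$\delta$ of degree~$1$.
It is \emph{minimal} if the entries of~$\delta$ lie in~$\m$.
Every finite model is the sum of a minimal and a contractible one,
and taking $\Hom$ out of it preserves quasi-isomorphisms.
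The \emph{Hirsch--Brown model}~$\HB(X)$ of a finite $T$-CW~complex
is the minimal finite model quasi-isomorphic to
the $R$-module~$A_{PL}(X_T)$ of polynomial forms on the Borel construction,
cf.~\cite{AP}.
Base points are $T$-fixed, so that $\HB(X)=R\oplus\rHB(X)$ for pointed~$X$.

We regard $R$ as the ring of polynomial functions on~$\Lt=H_1(T)$,
and write $\partial_v$ for the derivative in the direction~$v\in\Lt$.
A subtorus~$K$ gives a subspace~$\Lk\subset\Lt$, and all subspaces arise this way.
The linear forms vanishing on~$\Lk$ generate
the subalgebra~$R_{T/K}=H^*(B(T/K))$ and a prime ideal~$\p_K\subset R$.
The other linear forms generate a multiplicative set~$S_K$.
The basic restriction on equivariant cohomology is the following,
see~\cite[Sec.~3.2]{AP}.

\begin{theorem}[Localisation Theorem]\label{localisation}
  For a finite $T$-CW~complex~$X$ and a subtorus~$K$, the restriction map
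  \begin{equation*}
    H_T^*(X)\to H_T^*(X^K)=R\otimes_{R_{T/K}}H_{T/K}^*(X^K)
  \end{equation*}
  becomes an isomorphism after inverting~$S_K$.
\end{theorem}

We will repeatedly use an observation that goes back to Chang--Skjelbred~\cite{CS}.

\begin{lemma}\label{associated}
  Suppose that for each~$K$ we have $S_K^{-1}M\cong S_K^{-1}R\otimes_{R_{T/K}}N$
  for some $R_{T/K}$-module~$N$.
  Then each associated prime of~$M$ is of the form~$\p_K$.
\end{lemma}

\begin{proof}
  Let $\p$ be associated, and let $\p_K$ be generated by the linear forms in~$\p$.
  Then $\p$ misses~$S_K$, so it is associated to~$R\otimes_{R_{T/K}}N$.
  As $R$ is a polynomial ring over~$R_{T/K}$, this implies that
  $\p$ is generated by~$\p\cap R_{T/K}$.
  This intersection contains all linear forms of~$R_{T/K}$, whence $\p=\p_K$.
\end{proof}

The results closest to ours in the opposite direction are those of Zoller~\cite{Zoller}.
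He realises by finite $T$-CW~complexes suitable \emph{diagrams} of cochain algebras,
or of graded algebras, which prescribe all fixed point sets
together with restriction maps satisfying Theorem~\ref{localisation}.
Stably, Greenlees and Shipley~\cite{GS} describe rational $T$-spectra by similar diagrams.
Our Proposition~\ref{realisation}, and with it the ``if'' part
of Theorem~\ref{main-exact}, is an additive variant of Zoller's theorem.
Question~\ref{question}, however, supplies only one entry of the diagram,
and the main task is to manufacture the others.
Realisability up to direct summands was studied in a different setting,
that of Tate cohomology, by Benson--Krause--Schwede~\cite{BKS}.

From the theory of arrangements we need the following criterion,
valid over any field. Set $\Delta(m)=\prod_\alpha\alpha^{m(\alpha)}$.

\begin{theorem}[Saito, Ziegler~{\cite[Thm.~8]{Ziegler}}]\label{saito}
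  Derivations~$\theta_1,\dots,\theta_r\in D(m)$ form a basis of~$D(m)$ if and only if
  $\det(\theta_j(t_i))$ is a non-zero scalar multiple of~$\Delta(m)$.
\end{theorem}

\begin{remark}\label{retract}
  As far as direct summands are concerned, there is no difference between
  closed orientable manifolds and finite complexes, for any compact Lie group~$G$.
  A closed smooth $G$-manifold is a finite $G$-CW~complex~\cite{Illman}.
  Conversely, a finite $G$-CW~complex is an equivariant neighbourhood retract
  in a representation~\cite{Jaworowski}. It is therefore a retract of a compact invariant
  submanifold of codimension~$0$, and hence of the double of that submanifold.
\end{remark}

\section{An algebraic version of the realisation problem}\label{algebra}

Note that $m\le m'$ implies $D(m')\subset D(m)$.
For derivations $\theta$~and~$\eta$, let $\theta*\eta$ be the derivation
that sends each linear form~$\alpha$ to~$\theta(\eta(\alpha))$.
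The module~$D(m)$ is closed under~$*$ because its elements
preserve the ideals~$\alpha^{m(\alpha)}R$.

We call $m$ \emph{free} if $D(m)$ is a free module.
The next lemma is of the type proved for supersolvable arrangements
by Abe--Terao--Wakefield~\cite[Sec.~5]{ATW}; we give a direct argument.

\begin{lemma}\label{cofinal}
  For every multiplicity~$m$ there is a free multiplicity~$m'\ge m$.
\end{lemma}

\begin{proof}
  We use induction on~$r$, the case~$r=0$ being trivial. Write $R=A[x]$ with~$x=t_r$.
  After enlarging~$m$, the forms in its support that involve~$x$ are
  $x-a_1,\dots,x-a_n$ with distinct~$a_i\in A$ and~$n\ge1$,
  all with the same multiplicity~$l$.
  Put $f=\prod_i(x-a_i)^l$ and consider the map of free $A$-modules
  \begin{equation*}
    \rho\colon A[x]/(f)\to\prod_i A[x]/(x-a_i)^l.
  \end{equation*}
  It is injective, and bijective after inverting all differences~$\beta=a_i-a_j$, $i\ne j$.
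  Choose $e$ such that for each of them $\beta^e$ kills
  the localisation of~$\coker\rho$ at the prime~$(\beta)$.
  By induction there is a free multiplicity~$m''$ for~$A$ which dominates the restriction
  of~$m$ and is at least~$e$ on all differences.
  Let $m'$ agree with~$m''$ on~$A$ and with~$m$ elsewhere.

  We claim that for~$\theta\in D(m'')$ the tuple~$(\theta(a_i))_i$ lies in the image of~$\rho$.
  This can be checked at the primes of height one, and only the primes~$(\beta)$ matter.
  Group the indices according to the class of~$a_i$ modulo~$\beta$.
  Over~$A_{(\beta)}$ the factors of~$f$ belonging to different groups are comaximal.
  So the localised image contains all tuples of elements of~$A$ that are constant on each group.
  Our tuple is congruent to such a tuple modulo~$\beta^e$, which proves the claim.

  Hence $\theta$ extends to~$R$ in such a way that
  $\theta(x)\equiv\theta(a_i)$ modulo~$(x-a_i)^l$ for all~$i$,
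  that is, to an element of~$D(m')$.
  By Theorem~\ref{saito}, the extensions of a basis of~$D(m'')$
  together with~$f\,\partial/\partial x$ form a basis of~$D(m')$.
\end{proof}

For a graded submodule~$E\subset R\otimes V$ and a subtorus~$K$ we set
\begin{equation}
  E_K=(R_{T/K}\otimes V)\cap S_K^{-1}E.
\end{equation}
This $R_{T/K}$-module will play the role of~$\tilde H_{T/K}^*(X^K)$.

\begin{lemma}\label{criterion}
  A graded submodule~$E\subset R\otimes V$ is logarithmic if and only if
  $S_K^{-1}E$ is stable under~$\partial_v$ for all subtori~$K$ and all~$v\in\Lk$.
  In this case the associated primes of~$(R\otimes V)/E$ are of the form~$\p_K$,
  \begin{equation}\label{saturation}
    (R\otimes V)\cap S_K^{-1}E=R\,E_K\cong R\otimes_{R_{T/K}}E_K,
  \end{equation}
  and $E_L\subset R_{T/L}\,E_K$ for~$L\subset K$.
\end{lemma}

\begin{proof}
  For~$v\in\Lk$, the product~$s$ of the~$\alpha^{m(\alpha)}$ with~$\alpha(v)\ne0$
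  lies in~$S_K$, and $s\,\partial_v\in D(m)$. Hence the condition is necessary.

  Assume now that it holds, and write $R=R_{T/K}[y_1,\dots,y_k]$.
  The left-hand side of~\eqref{saturation} is stable under the~$\partial/\partial y_i$.
  Since the characteristic is zero, it contains with each element
  all its coefficients as a polynomial in the~$y_i$. This gives~\eqref{saturation},
  and Lemma~\ref{associated} applies to~$(R\otimes V)/E$.
  If $L\subset K$, then $S_L\subset S_K$ and therefore
  $E_L\subset R\,E_K\cap(R_{T/L}\otimes V)=R_{T/L}\,E_K$.

  Let $E=\bigcap Q_K$ be a primary decomposition, with $Q_K$ primary to~$\p_K$.
  For large~$n$ we have $E\subset R\,E_K+\p_K^n\otimes V\subset Q_K$,
  so $E$ is the intersection of the finitely many middle terms.
  If $m\ge n$ on a basis of the linear forms in~$\p_K$, then $D(m)$
  maps $R_{T/K}$ into~$\p_K^n$ and hence preserves $R\,E_K+\p_K^n\otimes V$.
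  Thus $E$ is logarithmic.
\end{proof}

In particular, a graded submodule of finite colength in a logarithmic one is logarithmic.

A map between submodules of $R\otimes V$ and~$R\otimes V'$ is \emph{constant}
if it is the restriction of~$1\otimes\lambda$ for a homogeneous linear map~$\lambda\colon V\to V'$.
Direct sums and finite intersections of logarithmic submodules are logarithmic,
and so are their preimages under maps~$1\otimes\lambda$.
A \emph{logarithmic complex} is a logarithmic submodule~$E\subset R\otimes V$
which is free over~$R$, together with a constant differential of degree~$1$.
Although the differential is constant on~$R\otimes V$,
its matrix in a basis of~$E$ is in general far from constant.

\begin{proposition}\label{cover}
  Every logarithmic submodule is the image of a free logarithmic submodule
  under a constant map of degree~$0$.
  Every logarithmic subquotient has a finite resolution
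  by free logarithmic submodules with constant differentials.
\end{proposition}

\begin{proof}
  Let $E\subset R\otimes V$ be stable under~$D(m)$, where $m$ is free.
  For derivations~$\eta_1,\dots,\eta_j$ define the differential operator
  \begin{equation*}
    \langle\eta_1,\dots,\eta_j\rangle=\sum_{i_1,\dots,i_j}
    \eta_1(t_{i_1})\cdots\eta_j(t_{i_j})\,
    \frac{\partial^j}{\partial t_{i_1}\cdots\partial t_{i_j}},
  \end{equation*}
  which for~$j=0$ is the identity.
  It is symmetric and $R$-multilinear in the~$\eta_i$, and
  \begin{equation}\label{normal-order}
    \theta\circ\langle\eta_1,\dots,\eta_j\rangle
    =\langle\theta,\eta_1,\dots,\eta_j\rangle
    +\sum_i\langle\eta_1,\dots,\theta*\eta_i,\dots,\eta_j\rangle.
  \end{equation}
  Let $W_n\subset R$ be spanned by the products of at most $n$~variables.
  Let $U$ be the submodule of $\Hom_\Q(W_n,R)=R\otimes W_n^*$
  spanned by the restrictions of the above operators with all~$\eta_i\in D(m)$.
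  It is logarithmic by~\eqref{normal-order}.
  Operators with~$j>n$ vanish on~$W_n$, so $U$ is generated by those
  corresponding to the monomials of length~$\le n$ in a basis of~$D(m)$.
  There are $\dim W_n$ of them, and over the quotient field they span the same space
  as the partial derivatives of order~$\le n$, which is everything.
  Hence $U$ is free.

  A homogeneous~$g\in E$ lies in~$W_n\otimes V$ for some~$n$
  and thus defines a linear map~$W_n^*\to V$.
  The associated constant map evaluates an operator at~$g$.
  By~\eqref{normal-order} and induction on~$j$ it sends $U$ into~$E$,
  and its image contains~$g$.
  Shifting degrees and summing over a set of generators proves the first claim.
  The second follows by iteration and Hilbert's Syzygy Theorem.
\end{proof}

We say that $\theta$ lifts to a finite model~$F$, or to a localisation of one,
if it has a lift~$\nabla$ which is even and commutes with~$\delta$.
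In a basis we can write $\nabla=\theta+h$ for a matrix~$h$, and the condition becomes
\begin{equation}\label{homotopy}
  \theta(\delta)=\delta h-h\delta.
\end{equation}
So the derivations that lift form the kernel of the graded $R$-linear map
\begin{equation}
  \kappa\colon\Der R\to H^*(\End_R F),\qquad\theta\mapsto[\theta(\delta)].
\end{equation}
This is a form of the Atiyah class~\cite{Atiyah}. It commutes with localisation.
Applying~$\theta$ to the equation~$\delta'\phi=\phi\,\delta$ shows that
$\kappa(\theta)$ commutes with chain maps up to homotopy.
Hence liftability passes to retracts up to homotopy.

The following is the main algebraic step.

\begin{proposition}\label{summand}
  Let $F$ be a minimal finite model. Each of the following conditions implies the next.
  \begin{enumerate}
  \item\label{a-local}
    For all subtori~$K$ and all~$v\in\Lk$, the derivation~$\partial_v$ lifts to~$S_K^{-1}F$.
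  \item\label{a-lift}
    For some multiplicity~$m$, all derivations in~$D(m)$ lift to~$F$.
  \item\label{a-summand}
    A shift of~$F$ is a direct summand of a logarithmic complex.
  \end{enumerate}
\end{proposition}

\begin{proof}
  Assume~\eqref{a-local}, and let $\Lh=\ker\kappa\subset\Der R=R\otimes\Lt$.
  The commutator of two lifts is a lift of the commutator,
  and $[\partial_v,\theta]$ is obtained by applying $\partial_v$ to the coefficients of~$\theta$.
  Hence $\Lh$ is logarithmic by Lemma~\ref{criterion},
  and it has a primary decomposition~$\Lh=\bigcap Q_K$ with $Q_K$ primary to~$\p_K$.
  The component~$Q_K$ contains $\p_K^n\otimes\Lt$ for large~$n$,
  and it contains $R\otimes\Lk$ by assumption.
  If $m\ge n$ on a basis of the linear forms in~$\p_K$,
  then $D(m)\subset\p_K^n\otimes\Lt+R\otimes\Lk$.
  As only finitely many~$K$ occur, \eqref{a-lift} follows.

  Now assume~\eqref{a-lift}. By Lemma~\ref{cofinal} we may suppose that $D(m)$
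  has a homogeneous basis~$\theta_1,\dots,\theta_r$ with determinant~$\Delta=\Delta(m)$.
  Let $P=R[w_1,\dots,w_r]$ with~$|w_j|=-|\theta_j|$,
  and define a homomorphism of graded rings by
  \begin{equation}\label{translation}
    \tau\colon R\to P,\qquad
    \tau(\alpha)=\alpha+\sum_j w_j\,\theta_j(\alpha)
    \quad\text{for linear forms~$\alpha$.}
  \end{equation}
  Let $(e_i)$ be a homogeneous basis of~$F$, and let
  $P\otimes_\tau F=\bigoplus_i P\,e_i$ be the pull-back, with differential~$\tau(\delta)$.
  We regard it as a complex of $R$-modules via the \emph{inclusion}~$R\subset P$.
  Setting $w=0$ defines an $R$-linear chain map~$\epsilon\colon P\otimes_\tau F\to F$.

  \emph{Step~1: $\epsilon$ has a section.}
  Let $\hat P=R[[w_1,\dots,w_r]]$ and $\xi=\sum_j w_j\,\partial/\partial w_j$.
  We claim that there are $c_j\in(w)\hat P$ such that
  \begin{equation}\label{radial}
    \xi(\tau(f))=\sum_j c_j\,\tau(\theta_j(f))\qquad\text{for all~$f\in R$.}
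  \end{equation}
  Both sides are derivations along~$\tau$, so it is enough to consider $f=t_1,\dots,t_r$.
  This is a linear system with determinant~$\tau(\Delta)$.
  For~$m(\alpha)>0$ we have $\tau(\alpha)\in\alpha\,(1+(w))$,
  so $\tau(\Delta)$ equals $\Delta$ times a unit of~$\hat P$.
  Moreover, $\xi(\tau(\alpha))$ and all~$\tau(\theta_j(\alpha))$ are divisible by~$\alpha^{m(\alpha)}$.
  Taking $\alpha$ as one of the coordinates, we see that the numerators in Cramer's rule
  are divisible by~$\alpha^{m(\alpha)}$ for each~$\alpha$, hence by~$\Delta$.
  They also vanish for~$w=0$. This proves the claim.

  Choose matrices~$h_j$ for the~$\theta_j$ as in~\eqref{homotopy} and put $h=\sum_j c_j\,\tau(h_j)$.
  Then \eqref{radial} gives $\xi(\tau(\delta))=\tau(\delta)\,h-h\,\tau(\delta)$.
  Since $h\equiv0$ modulo~$(w)$, the equation~$\xi(g)=-hg$ can be solved order by order
  for a matrix~$g\equiv1$ over~$\hat P$.
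  It follows that $\xi(g^{-1}\tau(\delta)\,g)=0$, so this matrix does not depend on~$w$, and
  \begin{equation}\label{gauge}
    \tau(\delta)\,g=g\,\delta.
  \end{equation}
  This is a linear system for~$g$ with coefficients in~$P$.
  Because $\hat P$ is flat over~$P$, our solution is a $\hat P$-linear combination
  of solutions over~$P$. Setting $w=0$ in the coefficients of this combination,
  we obtain a solution over~$P$ which is congruent to~$1$ modulo~$(w)$.
  Its component of degree~$0$ is an $R$-linear chain map~$g\colon F\to P\otimes_\tau F$
  with~$\epsilon g=1$.

  \emph{Step~2: a finite subcomplex.}
  Let $P_n\subset P$ consist of the polynomials of degree~$\le n$ in the~$w_j$,
  and set $E=\bigoplus_i P_{n-|e_i|}\,e_i$.
  The coefficient of~$e_j$ in~$\delta(e_i)$ is zero or a form of polynomial degree~$k\ge1$,
  where $|e_i|-|e_j|=2k-1\ge k$. Since $\tau$ maps it into~$P_k$, the free $R$-module~$E$ is a subcomplex.
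  For large~$n$ it contains $g(F)$, so that $F$ is a direct summand of~$E$.

  \emph{Step~3: $E$ is logarithmic.}
  Over~$R[\Delta^{-1}]$ the elements~$\tau(t_i)$ arise from the~$w_j$
  by an invertible affine substitution. Hence
  \begin{equation*}
    P[\Delta^{-1}]=R[\Delta^{-1}]\otimes\tau(R)
    \qquad\text{and}\qquad
    P[\Delta^{-1}]\otimes_\tau F=R[\Delta^{-1}]\otimes F,
  \end{equation*}
  where the differential on the right is~$1\otimes\delta$.
  Here $E$ lies in~$R[\Delta^{-1}]\otimes V$ for the finite-dimensional subcomplex
  $V=\bigoplus_i W_{n-|e_i|}\,e_i$ of~$F$, with $W_k$ as in the previous proof.
  Let $\theta\in D(m)$ act through the first tensor factor.
  It then annihilates~$\tau(R)$, and applying it to~\eqref{translation} yields
  \begin{equation*}
    0=\theta+\sum_j\theta(w_j)\,\theta_j+\sum_j w_j\,(\theta*\theta_j).
  \end{equation*}
  As $\theta$ and the~$\theta*\theta_j$ lie in~$D(m)$, we get $\theta(w_j)\in P_1$.
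  So $\theta$ preserves each~$P_k$, and therefore~$E$.
  Since $\theta(\Delta)\in\Delta R$, it also preserves $\Delta^lE$,
  which for large~$l$ is contained in~$R\otimes V$.
  This is a logarithmic complex isomorphic to a shift of~$E$.
\end{proof}

\section{Constructing \texorpdfstring{$T$}{T}-complexes from logarithmic complexes}
\label{construction}

\begin{proposition}\label{realisation}
  Let $E\subset R\otimes V$ be a logarithmic complex. For all large~$N$
  there is a simply connected finite pointed $T$-CW~complex~$X$ with connected isotropy groups
  such that $\rHB(X)$ is homotopy equivalent to~$E[N]$.
\end{proposition}

The proof occupies this section. As in~\cite{Zoller}, we attach cells
one isotropy group at a time. The compatibility between the fixed point sets
is recorded by a class in a suitable cohomology theory.

Let $E=\bigcap Q_J$ be a primary decomposition, with $Q_J$ primary to~$\p_J$.
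Choose a finite set~$\LL$ of subtori which contains $1$, $T$ and these~$J$,
and which contains the identity component of the intersection of any two of its members.
Every subtorus~$H$ then lies in a smallest member~$H'$ of~$\LL$.

The differential of~$E$ preserves each~$E_K$. By~\eqref{saturation},
$R_{\p_K}\otimes_{R_{T/K}}E_K=E_{\p_K}$ is free, so $E_K$ is free by faithful flatness.
Thus $E_K$ is a finite model over~$R_{T/K}$.

Let $K\subset H$ be subtori. By~\eqref{saturation}, $R\,E_K$ is the intersection
of the~$Q_J$ with~$J\supset K$, and $R\,E_{H'}$ that of the~$Q_J$ with~$J\supset H$.
If $J$ contains~$K$ but not~$H$, then $\p_J$ contains a linear form from~$S_H\cap R_{T/K}$.
Therefore
\begin{equation}\label{local-iso}
  E_K\subset R_{T/K}\,E_{H'}
  \quad\text{becomes an equality after inverting~$S_H\cap R_{T/K}$.}
\end{equation}

\subsection{A cohomology theory}

We form classifying spaces with the bar construction, so that $BS^1$ is a topological abelian group.
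The closed polynomial $2$-forms on simplices constitute a simplicial vector space of type~$K(\Q,2)$.
By the Dold--Kan correspondence it receives a homomorphism from the singular complex of~$BS^1$
that induces $\Z\subset\Q$ on~$\pi_2$.
This is a closed form~$\omega\in A_{PL}^2(BS^1)$ representing a generator,
and $(B\chi)^*\omega$ is additive in the character~$\chi$.
We thus get quasi-isomorphisms of algebras~$R_{T/L}\to A_{PL}(B(T/L))$ which are natural in~$L$.

For a pointed $T/L$-space~$Z$, let $C_L(Z)$ be the differential $R_{T/L}$-module
of polynomial forms on~$Z_{T/L}$ that vanish on the section given by the base point.
For a finite pointed $T$-CW~complex~$Y$ and $L\subset L'$ in~$\LL$ set
\begin{equation*}
  \Phi(L,L')=\Hom_{R_{T/L}}\bigl(E_L,C_L(Y^{L'})\bigr).
\end{equation*}
This complex is covariant in~$L'$ by restriction. It is contravariant in~$L$:
for~$L_0\subset L$, compose a map with~$C_L\to C_{L_0}$,
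extend it linearly to~$R_{T/L_0}\,E_L$ and restrict it to~$E_{L_0}$.
Let $h^*(Y)$ be the total cohomology of the double complex
\begin{equation}\label{double}
  \bigoplus_{q\ge0}\;\bigoplus_{L_0\subsetneq\dots\subsetneq L_q}\Phi(L_0,L_q),
\end{equation}
where the inner sum is over chains in~$\LL$, and the second differential
is the usual alternating sum over the omissions of one member of a chain.
Since the~$E_L$ are finite models, $h^*$ is a reduced cohomology theory
on finite pointed $T$-CW~complexes.

Projection to the chain~$(K)$ assigns to~$u\in h^N(Y)$ a homotopy class of chain maps
\begin{equation*}
  u_K\colon E_K[N]\to C_K(Y^K).
\end{equation*}
\emph{For~$Y=(T/K)_+\wedge S^n$ with~$K\in\LL$ this assignment is bijective.}
Indeed, in this case only chains with~$L_q\subset K$ contribute to~\eqref{double},
and for them $\Phi(L_0,L_q)$ does not depend on~$L_q$.
Filter by the dimension of~$L_0$.
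The part of the associated graded complex belonging to some~$L_0\ne K$
is the augmented cochain complex of the poset $\{L\in\LL\mid L_0\subsetneq L\subset K\}$
with coefficients in~$\Phi(L_0,K)$. It is acyclic because the poset has a largest element.

\subsection{Attaching cells}

We construct a finite pointed complex~$X$ with isotropy groups in~$\LL$
and a class~$u\in h^N(X)$ such that all~$u_K$ are quasi-isomorphisms.
The case~$K=1$ then gives the proposition.
We may at any time suspend $X$ and~$u$, which raises~$N$.
We start with a point and treat the~$K\in\LL$ in order of decreasing dimension.
At stage~$K$ we only attach cells of type~$T/K$.
This does not affect the fixed point sets of the subtori treated earlier.

Fix~$K$, and write $Z=X^K$ and $\phi=u_K$.
We first show that \emph{the cohomology of~$\cone\phi$ is finite-dimensional}.
It is finitely generated over~$R_{T/K}$.
The linear forms in a non-maximal homogeneous prime of this ring define
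a subtorus~$H\supsetneq K$, and the prime misses~$S_H$.
So it suffices to see that $\phi$ is a quasi-isomorphism after inverting~$S_H\cap R_{T/K}$.
Note that $X^H=X^{H'}$.
The component of a cocycle for~$u$ at the chain~$K\subsetneq H'$
is a homotopy between the two composites
\begin{gather*}
  E_K[N]\stackrel\phi\longrightarrow C_K(X^K)\longrightarrow C_K(X^H),\\
  E_K[N]\longrightarrow R_{T/K}\,E_{H'}[N]
  \longrightarrow R_{T/K}\otimes_{R_{T/H'}}C_{H'}(X^{H'})
  \longrightarrow C_K(X^H).
\end{gather*}
After localisation, all arrows other than~$\phi$ are quasi-isomorphisms.
For the first line this is Theorem~\ref{localisation}. For the second line
it follows from~\eqref{local-iso}, the induction hypothesis and the K\"unneth theorem.
Hence the same holds for~$\phi$.

It now suffices to lower $\dim H^*(\cone\phi)$ by one whenever it is positive.
We indicate the derived tensor product with~$\Q$ over~$R_{T/K}$ by a bar.
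By the Eilenberg--Moore theorem, $\bar\phi$ induces a map
\begin{equation*}
  \bar\phi\colon A^*:=H^*(\bar E_K[N])\to\tilde H^*(Z).
\end{equation*}
Since $C_K((T/K)_+\wedge S^n)\simeq\Q[n]$, the bijection above identifies
$h^N((T/K)_+\wedge S^n)$ with the dual of~$A^n$.
A pointed map~$a\colon S^n\to Z$ extends to~$\tilde a\colon(T/K)_+\wedge S^n\to X$,
and $\tilde a^*u$ is the functional~$y\mapsto\langle\bar\phi(y),a_*[S^n]\rangle$.

Let $n$ be minimal with~$H^n(\cone\phi)\ne0$. A minimal model of the cone
has no generators below degree~$n$, so
\begin{equation}\label{bottom}
  H^n(\cone\phi)\cong H^n(\cone\bar\phi).
\end{equation}
After suspending we may assume that $n\ge2$ and that $Z$ is a simply connected suspension,
so that its rational Hurewicz map is onto.
As \eqref{bottom} is non-zero, one of two cases occurs.
\begin{enumerate}
\item Some $z\in\tilde H^n(Z)$ is not in the image of~$\bar\phi$.
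  Choose $a\colon S^n\to Z$ whose homology class vanishes on this image but not on~$z$.
  Then $\tilde a^*u=0$, so $u$ extends to a class~$u'$ on the mapping cone~$X'$ of~$\tilde a$.
\item Some non-zero $y\in A^{n+1}$ lies in the kernel of~$\bar\phi$.
  Let $X'$ be the wedge of $X$ and $(T/K)_+\wedge S^{n+1}$,
  and extend $u$ to~$u'$ by a functional which is non-zero on~$y$.
\end{enumerate}
In both cases there is an exact triangle
\begin{equation*}
  \Q[n+1]\to\cone u'_K\to\cone\phi.
\end{equation*}
By~\eqref{bottom}, its connecting map~$H^n(\cone\phi)\to\Q$ can be computed
after applying the bar.
In the first case it sends the class of~$z$ to~$\pm\langle z,a_*[S^n]\rangle$.
In the second case it sends a class lying over~$y$ to the value of the functional on~$y$, up to sign.
So the connecting map is onto, and the cohomology of the cone has lost one dimension.
This completes the proof of Proposition~\ref{realisation}.

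\section{Determining the realisable modules}\label{proofs}

\begin{theorem}\label{main-dg}
  The three conditions of Proposition~\ref{summand} on a minimal finite model~$F$ are equivalent.
  They hold if and only if a shift of~$F$ is a direct summand of the Hirsch--Brown model
  of a finite $T$-CW~complex or, equivalently, of a closed orientable $T$-manifold.
\end{theorem}

\begin{proof}
  If condition~\eqref{a-summand} holds, then by Proposition~\ref{realisation}
  a shift of~$F$ is a retract up to homotopy of some~$\HB(X)$.
  An endomorphism of a minimal finite model that is homotopic to the identity is invertible,
  so the retract is a direct summand.
  Conversely, Theorem~\ref{localisation} shows that $S_K^{-1}\HB(X)$ is homotopy equivalent
  to a complex whose differential has entries in~$R_{T/K}$.
  The derivations~$\partial_v$ with~$v\in\Lk$ lift to such a complex,
  so every direct summand of~$\HB(X)$ satisfies condition~\eqref{a-local}.
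  Remark~\ref{retract} takes care of manifolds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-summand}]
  Conditions \eqref{s-manifold}~and~\eqref{s-complex} are equivalent by Remark~\ref{retract},
  and they imply~\eqref{s-local} by Theorem~\ref{localisation}.

  Let $F$ be the minimal free resolution of~$M$, regarded as a finite model with cohomology~$M$.
  A lift of a derivation to~$M$ extends over the resolution one term at a time,
  as in the comparison theorem. So $\theta$ lifts to~$M$ if and only if it lifts to~$F$,
  and the same is true after localisation.
  By Theorem~\ref{main-dg}, condition~\eqref{s-lift} therefore implies~\eqref{s-complex}.

  Finally assume~\eqref{s-local}. Let $v\in\Lk$, and let $\p$ be a homogeneous prime missing~$S_K$.
  Then $\partial_v$ annihilates the linear forms in~$\p$.
  Hence it lifts to~$R_\p\otimes_{R'}N$ and to the summand~$M_\p$.
  So the homogeneous class~$\kappa(\partial_v)$ vanishes at all such primes,
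  which means that its annihilator meets~$S_K$.
  Thus $\partial_v$ lifts to~$S_K^{-1}F$, and Proposition~\ref{summand} gives~\eqref{s-lift}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-exact}]
  By Proposition~\ref{cover} a logarithmic subquotient is the cohomology of a logarithmic complex,
  and Proposition~\ref{realisation} realises it.

  Conversely, let $M=\tilde H_T^*(X)$ and $M_K=\tilde H_{T/K}^*(X^K)$.
  By Lemma~\ref{associated} there is a primary decomposition~$0=\bigcap Q_K$ in~$M$
  with $Q_K$ primary to~$\p_K$. Choose $n\ge1$ such that $\p_K^nM\subset Q_K$ for all these~$K$,
  let $N_K=M_K/(\p_K\cap R_{T/K})^nM_K$, and consider the sum of the restriction maps
  \begin{equation*}
    j\colon M\to N:=\bigoplus_K R\otimes_{R_{T/K}}N_K.
  \end{equation*}
  If the $K$-component of~$j(x)$ vanishes, then Theorem~\ref{localisation}
  gives $sx\in\p_K^nM$ for some~$s\in S_K$, whence $x\in Q_K$. So $j$ is injective.

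  Choose surjections~$R_{T/K}\otimes V_K\to N_K$ with $V_K$ finite-dimensional,
  and let $\pi\colon R\otimes V\to N$ be the induced map, where $V=\bigoplus V_K$.
  Then $M\cong E'/E''$ for $E'=\pi^{-1}(j(M))$ and~$E''=\ker\pi$.
  We check the criterion of Lemma~\ref{criterion} for a subtorus~$L$ and~$v\in\Ll$.
  Inverting~$S_L$ kills the summands of~$N$ with~$K\not\supset L$.
  On the other summands $\partial_v$ acts through the factor~$R$,
  and $S_L^{-1}\pi$ commutes with~$\partial_v$.
  Under the identification $S_L^{-1}M=S_L^{-1}R\otimes_{R_{T/L}}M_L$,
  the map~$S_L^{-1}j$ is obtained by extension of scalars
  from the restrictions~$M_L\to R_{T/L}\otimes_{R_{T/K}}N_K$.
  So it commutes with~$\partial_v$ as well.
  Hence $S_L^{-1}E'$ and~$S_L^{-1}E''$ are stable under~$\partial_v$.
\end{proof}

Together with Proposition~\ref{cover}, this shows that every syzygy module
of an equivariant cohomology module is again one, up to a shift and free summands.
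Theorem~\ref{main-bundle} follows from Theorem~\ref{main-exact} and the next result,
whose proof is modelled on Horrocks' description of vector bundles by syzygies~\cite{Horrocks}.

\begin{proposition}\label{bundles}
  If a finitely generated graded module~$M$ is locally free away from~$\m$, then
  the sum of~$M$ and a suitable free module is a logarithmic subquotient.
\end{proposition}

\begin{proof}
  Assume first that $M$ is torsion-free. We show by induction on the projective dimension of~$M^\vee$
  that the sum of~$M$ and a free module is isomorphic to a logarithmic submodule.
  Since $M$ has finite colength in~$M^{\vee\vee}$, it suffices to prove this for~$M^{\vee\vee}$.
  If $M^\vee$ is free, there is nothing to do.
  Otherwise choose a surjection~$F\to M^\vee$ from a finitely generated free module and dualise it
  to get an exact sequence
  \begin{equation*}
    0\to M^{\vee\vee}\to F^\vee\to M_1\to0.
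  \end{equation*}
  The module~$M_1$ is torsion-free and locally free away from~$\m$,
  and $M_1^\vee$ is the kernel of~$F\to M^\vee$.
  By induction, the sum of~$M_1$ and a free module is a logarithmic submodule~$E$.
  The kernel of a cover~$U\to E$ as in Proposition~\ref{cover} is logarithmic.
  By Schanuel's lemma it agrees with~$M^{\vee\vee}$ up to free summands, as required.

  In general the torsion submodule~$M_0$ has finite length.
  After adding a free module to~$M$, the quotient~$M/M_0$ is a logarithmic submodule.
  Let $U\to M/M_0$ be a cover as in Proposition~\ref{cover}, with kernel~$E$.
  Lift it to~$M$, and choose a surjection~$F\to M_0$ from a finitely generated free module.
  The kernel of the surjection~$U\oplus F\to M$ has finite colength in~$E\oplus F$
  and is therefore logarithmic.
\end{proof}

\begin{example}
  The restriction on associated primes in Lemma~\ref{associated} is not sufficient for realisability.
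  If a derivation lifts to a module, then it preserves its annihilator.
  So by Lemma~\ref{criterion}, Theorems \ref{main-summand}~and~\ref{main-exact}
  apply to a cyclic module~$R/I$ exactly if the ideal~$I$ is logarithmic.
  For~$r=4$ the ideal $I=(t_1^2,\,t_1t_2,\,t_2^2,\,t_1t_3-t_2t_4)$ is primary to~$\p_K=(t_1,t_2)$.
  But $\partial/\partial t_3$ sends the last generator to~$t_1\notin S_K^{-1}I$.
  Hence no shift of~$R/I$ is a summand of any~$H_T^*(X)$.
\end{example}

\begin{remark}
  Let $G$ be a compact connected Lie group with maximal torus~$T$,
  and let $M$ be a finitely generated graded $H^*(BG)$-module.
  A shift of~$M$ is a summand of~$H_G^*(X)$ for a closed $G$-manifold~$X$
  if and only if $R\otimes_{H^*(BG)}M$ satisfies the conditions of Theorem~\ref{main-summand}.
  One direction follows from $H_T^*(X)=R\otimes_{H^*(BG)}H_G^*(X)$.
  For the other, note that $M$ is a summand of~$R\otimes_{H^*(BG)}M$ over~$H^*(BG)$
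  and that $H_T^*(Y)=H_G^*(G\times_TY)$.
\end{remark}

\section{The analogous result in positive characteristic}\label{mod-p}

In this section we prove Theorem~\ref{main-p}.
Coefficients are in~$\F_p$, the group~$G$ is a torus or (for~$p=2$) a $2$-torus,
and $R=H^*(BG)=\F_p[t_1,\dots,t_r]$.

If $M$ is a direct summand of~$H_G^*(X)$, then composing the Steenrod operations
with the inclusion and the projection gives maps satisfying~\eqref{cartan}.
For the converse we follow the pattern of Proposition~\ref{summand}.
Let $m$ have the value~$p$ on all of the finitely many linear forms.
By Moore's determinant formula and Theorem~\ref{saito},
the derivations~$\theta_j\colon\alpha\mapsto\alpha^{p^j}$, $1\le j\le r$, form a basis of~$D(m)$.
Accordingly, we let $P=R[w_1,\dots,w_r]$ and
\begin{equation}\label{translation-p}
  \tau\colon R\to P,\qquad\tau(\alpha)=\alpha+\sum_{j=1}^r w_j\,\alpha^{p^j}.
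\end{equation}

\begin{lemma}\label{section-p}
  If $M$ has operations as in Theorem~\ref{main-p},
  then the map $P\otimes_\tau M\to M$ given by~$w=0$ has a section of degree~$0$
  which is linear over the subring~$R\subset P$.
\end{lemma}

\begin{proof}
  For a variable~$a$, the map~$\sum_i a^i\PP^i\colon M\to M[[a]]$ is semilinear
  with respect to the ring homomorphism given by~$\alpha\mapsto\alpha+a\,\alpha^p$ on linear forms.
  Composing $r$~such maps with different variables, we get
  $M\to M[[a_1,\dots,a_r]]$, semilinear with respect to
  $\alpha\mapsto\alpha+\sum_j w_j(a)\,\alpha^{p^j}$.
  Here $z+\sum_j w_j(a)z^{p^j}$ is the composite of the polynomials~$z+a_iz^p$.
  The~$w_j(a)$ are homogeneous. Their only common zero over the algebraic closure is~$a=0$
  because degrees multiply under composition.
  So they are algebraically independent, and $\F_p[a]$ is free over~$\F_p[w]$
  with a finite homogeneous basis containing~$1$.
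  Taking the coefficient of~$1$, we obtain a $\tau$-semilinear map~$\psi\colon M\to M[[w]]$
  which is the identity modulo~$(w)$.

  Put $\hat P=R[[w]]$. The $\F_p[[w]]$-linear extensions of $\tau$ to~$\hat P$
  and of $\psi$ to~$M[[w]]=\hat P\otimes_RM$ are bijective, being the identity modulo~$(w)$.
  Hence $\psi$ induces an isomorphism~$\hat P\otimes_\tau M\to\hat P\otimes_RM$ of $\hat P$-modules.
  By flatness, its inverse lies in
  \begin{equation*}
    \hat P\otimes_P\Hom_P(P\otimes_RM,\,P\otimes_\tau M).
  \end{equation*}
  As after~\eqref{gauge}, some $P$-linear map $P\otimes_RM\to P\otimes_\tau M$
  therefore reduces to the identity modulo~$(w)$.
  The restriction to~$M$ of its component of degree~$0$ is the section.
\end{proof}

In place of Section~\ref{construction} we use genuine $G$-spectra~\cite{LMS}.
Let $b=F(EG_+,H\F_p)$ be the commutative ring spectrum representing Borel cohomology,
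and write $b(Z)=\pi^G_{-*}(b\wedge Z)$ for a $G$-spectrum~$Z$.
This is an $R$-module via the first factor.

Every $G$-CW~spectrum is the union of its finite subspectra.
If $Z$ is finite, then so is its Spanier--Whitehead dual,
and some suspension of the dual by a complex representation
is the suspension spectrum of a finite pointed $G$-CW~complex~$X$.
By the Thom isomorphism, $b(Z)$ is then a shift of~$\tilde H_G^*(X)$. Hence
\begin{equation}\label{colimit}
  \text{each $b(Z)$ is a filtered colimit of shifts of modules~$\tilde H_G^*(X)$ with $X$ finite.}
\end{equation}

Let $\DD_G=b(b)$. This is a graded commutative ring with two unit maps
$\sigma,\tau\colon R\to\DD_G$, coming from the first and the second factor.
The product of~$b$ gives a common left inverse~$\epsilon\colon\DD_G\to R$.
A homomorphism~$G'\to G$ induces, functorially, a ring homomorphism~$\DD_G\to\DD_{G'}$
compatible with these maps.
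Operations and co-operations for Borel cohomology have been studied
by Greenlees~\cite{Greenlees} and Hu--Kriz~\cite{HuKriz}.
We only need the following two facts.

\begin{lemma}\label{flat}
  The ring~$\DD_G$ is flat over~$R$ via $\sigma$ and via~$\tau$.
  For each linear form~$\alpha$ we have $\tau(\alpha)-\sigma(\alpha)\in\sigma(\alpha)^p\,\DD_G$.
\end{lemma}

\begin{proof}
  For flatness it is enough, by symmetry, to consider~$\sigma$.
  Let $G_1=S^1$ or~$\Z_2$, according to the type of~$G$.
  Let $\chi\colon G\to G_1$ be a split surjection with kernel~$K$ and Euler class~$\alpha$.
  The cofibration~$(G/K)_+\to S^0\to S^\chi$ and the Thom isomorphism for the first factor~$b$
  give a long exact Gysin sequence
  \begin{equation*}
    \cdots\to\DD_G\xrightarrow{\sigma(\alpha)}\DD_G\to\DD_K\to\cdots.
  \end{equation*}
  The restriction map is onto because $K$ is a retract of~$G$.
  So $\alpha$ is a non-zerodivisor on~$\DD_G$ with quotient~$\DD_K$.

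  Since $R$ has finite global dimension, it suffices to show that
  $\Tor^R_i(\DD_G,k(\p))=0$ for all~$i>0$ and all residue fields~$k(\p)$.
  If $\p$ contains a non-zero linear form, then a multiple of it is an Euler class~$\alpha$ as above.
  The group in question then equals $\Tor^{R/\alpha}_i(\DD_K,k(\p))$ and vanishes by induction on~$r$.
  Otherwise let $G[p]$ be the subgroup of elements of order dividing~$p$.
  For finite~$X$ we have $\tilde H_G^*(X)_\p=\tilde H_G^*(X^{G[p]})_\p$,
  because the equivariant cohomology of each orbit outside~$X^{G[p]}$
  is killed by a non-zero linear form.
  The $R$-module~$\tilde H_G^*(X^{G[p]})$ is free. Indeed, it equals
  $H^*(BG[p])\otimes\tilde H^*(X^{G[p]})$ if $G$ is a $2$-torus,
  and it is a direct summand of this module by the Leray--Hirsch theorem if $G$ is a torus.
  By~\eqref{colimit}, $(\DD_G)_\p$ is flat.

  For the second claim we may assume $G=G_1$ by naturality.
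  The unit sphere in $p$~copies of the standard representation is a free $G$-space,
  with quotient $\Pi=\C P^{p-1}$ or~$\Pi=\R P^1$.
  By the Gysin sequence, $\sigma(\alpha)^p\,\DD_G$ is the kernel of the restriction map
  $\DD_G\to(H\F_p\wedge H\F_p)^*(\Pi)$.
  The target is the tensor product of~$H^*(\Pi)$ with the dual Steenrod algebra.
  The two images of~$\alpha$ are $\alpha\otimes1$ and the Milnor coaction on~$\alpha$.
  They agree because all Steenrod operations of positive degree vanish on~$\alpha\in H^*(\Pi)$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{main-p}]
  The module~$D(m)$ is the kernel of the evaluation map~$\Der R\to\bigoplus_\alpha R/(\alpha^p)$.
  By Lemma~\ref{flat}, the linear map~$\alpha\mapsto\tau(\alpha)-\sigma(\alpha)$
  is therefore an element of~$\DD_G\otimes_\sigma D(m)$.
  This means that there are homogeneous~$c_j\in\DD_G$ such that
  \begin{equation*}
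    \tau(\alpha)=\sigma(\alpha)+\sum_{j=1}^r c_j\,\sigma(\alpha)^{p^j}
  \end{equation*}
  for all linear forms. Applying~$\epsilon$ and using the independence of the~$\theta_j$,
  we get $\epsilon(c_j)=0$.
  The~$c_j$ have even degree if $p$ is odd.
  So $\sigma$ and~$w_j\mapsto c_j$ define a ring homomorphism~$P\to\DD_G$
  which carries \eqref{translation-p} to~$\tau$ and respects the augmentations.
  By Lemma~\ref{section-p}, $M$ is a direct summand of~$\DD_G\otimes_\tau M$,
  considered as an $R$-module via~$\sigma$.

  The fixed point spectrum~$b^G$ is the cochain algebra of~$BG$.
  As an associative algebra it is equivalent to~$R$ with zero differential.
  For~$r=1$ this holds because $R$ is a free associative algebra,
  and in general it follows from the K\"unneth theorem.
  Hence $b$ is an $R$-module in $G$-spectra, and we can form the derived tensor product~$Z=b\otimes_RM$.
  Since $\DD_G$ is flat via~$\tau$, a finite free resolution of~$M$ shows that
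  $b(Z)=\DD_G\otimes_\tau M$.
  Being finitely presented, $M$ is a direct summand of one term of the colimit~\eqref{colimit}.
  Remark~\ref{retract} completes the proof.
\end{proof}

\begin{example}
  By~\eqref{cartan}, a shift of~$R/I$ occurs as a summand
  if and only if $I$ is stable under all~$\PP^i$.
  In contrast to Theorem~\ref{main-bundle}, even modules of finite length are thus restricted.
  For instance, $\F_2[t_1,t_2]/\bigl((t_1^2+t_1t_2+t_2^2)+\m^4\bigr)$ does not occur,
  because $\PP^1$ sends the quadric to~$t_1t_2(t_1+t_2)$.
\end{example}

\begin{remark}
  For odd~$p$, Theorem~\ref{main-p} also holds for the $p$-torus~$T[p]\subset T$
  if one considers modules over the polynomial part~$H^*(BT)$ of~$H^*(BT[p])$.
  Indeed, $H_{T[p]}^*(X)=H_T^*(T\times_{T[p]}X)$ for a $T[p]$-manifold~$X$,
  and $H_T^*(Y)$ is a summand of~$H_{T[p]}^*(Y)$ for a $T$-manifold~$Y$.
\end{remark}

\section{Identifying the models of some closed manifolds}\label{manifolds}

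We return to rational coefficients.
To control the complementary summand for closed manifolds, we replace Remark~\ref{retract}
by the standard method of equivariant thickening, cf.~\cite{Oliver}.

\begin{lemma}\label{thickening}
  For a complex~$X$ as constructed in Proposition~\ref{realisation}
  and all large~$n$, there is a closed simply connected $T$-manifold~$Y$ of dimension~$n$ with
  \begin{equation*}
    \HB(Y)\cong\HB(X)\oplus\HB(X)^\vee[n].
  \end{equation*}
\end{lemma}

\begin{proof}
  By induction over the cells, we first find a compact $T$-manifold~$W$ with boundary
  which is equivariantly homotopy equivalent to~$X$
  and whose tangent bundle is~$W\times U$ for a representation~$U$.
  Suppose that a cell~$T/K\times D^{q+1}$ is to be attached to such a manifold
  along a smooth map~$a\colon S^q\to(\operatorname{int}W)^K$.
  Let $U'=U_0\oplus\R^l$, where $l$ is large and the representation~$U_0$ contains
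  a vector~$v$ of norm less than~$1$ with isotropy group~$K$.
  Embed $S^q$ as a round sphere in~$\R^l$ so that $\{v\}\times S^q$ lies in the unit sphere of~$U'$.
  Then $(gK,x)\mapsto g\cdot(a(x),v,x)$ embeds $T/K\times S^q$ into the boundary of~$W\times D(U')$.

  Over~$S^q$ the normal bundle is a $K$-vector bundle~$\nu$. It comes with an isomorphism
  $\nu\oplus\R^c\cong S^q\times(U\oplus U')$, where $\R^c$ is the tangent space of the cell.
  For large~$l$, the Stiefel manifold of $c$-frames in~$(U\oplus U')^K$ is $q$-connected.
  So up to homotopy this isomorphism is the stabilisation of a trivialisation~$\nu\cong S^q\times U''$.
  Using the latter we attach the handle~$T\times_K(D^{q+1}\times D(U''))$,
  and the trivialisation of the tangent bundle extends. This completes the induction.

  Let $W'=W\times D^k$ with~$k\ge3$ and corners smoothed, and let $Y=\partial W'$, of dimension~$n$.
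  Then $Y$ is simply connected. It contains a copy of~$W$ onto which $W'$ deformation retracts.
  Hence $\HB(Y)\cong\HB(X)\oplus\HB(W',Y)[-1]$.
  The minimal model~$\HB(W',Y)$ has one generator in its top degree~$n+1$,
  and taking the coefficient of this generator is a chain map.
  Composing it with the product of forms, we get a pairing
  $\HB(W',Y)\otimes_R\HB(W')\to R[n+1]$.
  It is perfect modulo~$\m$ by Poincar\'e--Lefschetz duality, hence perfect.
\end{proof}

\begin{theorem}\label{manifold-model}
  Assume that the sum of~$M$ and a free module is a logarithmic subquotient,
  for example, that $M$ is as in Theorem~\ref{main-bundle}.
  Let $F_1\to F_0$ be a minimal free presentation of~$M$, considered as a finite model~$C$.
  Then there are a closed simply connected $T$-manifold~$Y$, of some dimension~$n$,
  and an integer~$N$ such that
  \begin{equation*}
    \HB(Y)\cong C[N]\oplus C^\vee[n-N]\oplus F,
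  \end{equation*}
  where $F$ is a free module with zero differential.
\end{theorem}

\begin{proof}
  The first two terms of a resolution as in Proposition~\ref{cover} form a logarithmic complex.
  As a free presentation of the sum of~$M$ and a free module,
  it is the direct sum of~$C$, a contractible complex and a free module with zero differential.
  Now apply Proposition~\ref{realisation} and Lemma~\ref{thickening}.
\end{proof}

Up to shifts and free summands, this is the complex of~\cite[Ex.~3.2]{FP}.
We finally apply it to Allday's question. We write $\Omega^jA$
for the $j$-th syzygy module in the minimal free resolution of a module~$A$.

\begin{corollary}\label{syzygies}
  Let $A\ne0$ be any graded module of finite length, let $A'=\Ext_R^r(A,R)$, and let $1\le j<r/2$.
  There is a closed simply connected $T$-manifold~$Y$ such that,
  up to free summands and shifts of the individual terms,
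  \begin{equation*}
    H_T^*(Y)\cong\Omega^jA\oplus\Omega^{j+2}A\oplus\Omega^{r-j-1}A'\oplus\Omega^{r-j+1}A'.
  \end{equation*}
  This module is a $j$-th syzygy, but not a $(j+1)$-st.
  In particular, it is torsion-free and not free.
\end{corollary}

\begin{proof}
  Let $F_\bullet$ be the minimal free resolution of~$A$. Its dual resolves~$A'$.
  The module~$M=\Omega^jA$ is locally free away from~$\m$ and is presented by~$F_{j+1}\to F_j$.
  The four summands are the cokernel and the kernel of this map and of its transpose.
  All are $j$-th syzygies because $r-j-1\ge j$, and the first has depth~$j$.
\end{proof}

For~$A=\Q$ we recover the existence results of \cite{FP}~and~\cite{Franz}, with different manifolds.
The range of~$j$ cannot be enlarged: by Allday--Franz--Puppe~\cite[Cor.~1.4]{AFP},
the equivariant cohomology of a closed orientable $T$-manifold is free
once it is a syzygy of order at least~$r/2$.
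Corollary~\ref{syzygies} shows that below this bound
Poincar\'e duality excludes no module~$A$ of finite length.

\end{document}
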